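# Survival of a recessive allele: a short proof using a weighted allele ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukirch and Bovier proved that, when a fitter dominant allele invades a diploid logistic population of size of order $K$, the recessive allele survives for a time of order at least $K^{1/4-\alpha}$. We give a short, self-contained proof. It follows a weighted ratio of the two allele counts, from whose drift the competition term cancels. The only probabilistic tools are Dynkin's formula, optional stopping and Doob's inequality. The same argument gives the exact constant and works on every time scale between $\log K$ and $\sqrt K$.

## 1. Introduction

### The model

Fix $c,\Delta>0$, $D\ge 0$ and $f>D+\Delta$. Let $X,Y,Z$ be the numbers of individuals of genotypes $aa,aA,AA$, and put
$$N=X+Y+Z,\qquad n=N/K,\qquad n_{aA}=Y/K,\qquad d=D+cn.$$
The counts and frequencies of the alleles $A$ and $a$ are, respectively,
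$$A=Y+2Z,\quad B=Y+2X,\qquad p=\frac{A}{2N},\quad q=\frac{B}{2N}.$$
The process $(X,Y,Z)$ is the continuous-time Markov chain with the following rates.

| | $aa$ | $aA$ | $AA$ |
|---|---|---|---|
| birth | $fNq^2$ | $2fNpq$ | $fNp^2$ |
| death | $(d+\Delta)X$ | $dY$ | $dZ$ |

This is the two-allele model of Collet, Méléard and Metz [4] under Assumptions A and B of Neukirch and Bovier [8]. Its monomorphic equilibria are
$$\bar n_a=(f-D-\Delta)/c,\qquad \bar n_A=(f-D)/c.$$
The initial state is $(z_K,1,0)$, where $z_K/K\to\bar n_a$.

Fix an invasion threshold $\delta$. It is small in [8], and here it may be any number in $(0,2\bar n_A)$. Define
$$\tau^{mut}_\delta=\inf\{t:A_t\ge\delta K\},\qquad \tau^{mut}_0=\inf\{t:A_t=0\},$$
$$\tau^{hit}_\eta=\inf\{t\ge\tau^{mut}_\delta:n_{aA}(t)\le\eta\}.$$
Let $S=\{\tau_\delta^{mut}<\tau_0^{mut}\}$ be the event that the mutant survives.

To model further mutations, mark each birth independently with probability $\mu_K$, and let $\tau_1$ be the time of the first mark. The model with mutations coincides with our chain before $\tau_1$.

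We write *whp* for "with probability tending to one as $K\to\infty$". All $o(\cdot)$ bounds are deterministic and uniform in time. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $K$ or on the state, and $K$ is always taken large.

### Known results

The main theorem of [8] (Theorem 3.3 in the arXiv version) states that, given $S$, whp
$$\tau^{hit}_\varepsilon=O(\log K)\qquad\text{and}\qquad \tau^{hit}_{K^{-1/4+\alpha}}-\tau^{hit}_\varepsilon\asymp K^{1/4-\alpha}.\tag{1}$$
Here $0<\varepsilon<\delta$, and $0<\alpha<1/4$ so that the second level tends to zero. The second estimate is written there with $\mathcal O$, but both bounds are meant. Theorem 3.4 of [8] deduces that $\tau^{hit}_\varepsilon\le\tau_1\le\tau_0^{hit}$ whp when $\log K\ll 1/(K\mu_K)\ll K^{1/4-\alpha}$.

The proof in [8] has three phases:

1. Invasion is treated by large deviations and couplings with branching processes.
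2. The middle phase uses a fluid limit, a centre manifold, and perturbation of an invariant curve for small $\Delta$.
3. The slow decay is treated by the stochastic Euler scheme of [1], with eight steps repeated on each of order $\log K$ levels.

Bovier, Coquille and Neukirch [2] remark in a footnote, without giving details, that $1/4$ can be improved to $1/2$. The lecture notes of Bovier and Kraut [3] also state the time scale $K^{1/2}$. I have seen only excerpts of their treatment, and the proof in [8] is the only complete one I know. For the one-dimensional Wright–Fisher diffusion, the analogous square-root law is proved by Ewing, Hermisson, Pfaffelhuber and Rudolf [6].

### Results

Put
$$\gamma=\frac{f\Delta}{f+\Delta},\qquad b=\frac{\gamma}{2\bar n_A}.$$

**Theorem 1.** *We have $\liminf_K\mathbb P(S)>0$. Let $\varepsilon>0$, and let $T=T_K$ satisfy $\log K\ll T\ll\sqrt K$. There is a constant $C$ such that, given $S$, whp*
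$$\text{(a)}\quad \tau^{hit}_\varepsilon\le C\log K,\qquad\qquad \text{(b)}\quad \sup_{\tau^{mut}_\delta\le t\le T}\Big|\frac1{n_{aA}(t)}-bt\Big|=o(T).$$

**Corollary 2.** *Given $S$, the following hold whp.*

*(i) If $K^{-1/2}\ll\eta\ll1/\log K$, then $\tau^{hit}_\eta-\tau^{hit}_\varepsilon=(1+o(1))/(b\eta)$.*

*(ii) If $\log K\ll 1/(K\mu_K)\ll\sqrt K$, then $\tau^{hit}_\varepsilon<\tau_1<\tau^{hit}_0$.*

Theorem 1(a) and Corollary 2(i) with $\eta=K^{-1/4+\alpha}$ give (1). Corollary 2(ii) contains Theorem 3.4 of [8].

### What is new

The main contribution is the proof, given in Sections 2–5. It uses no couplings, large deviations, invariant manifolds or induction over levels. One drift identity and one application of Doob's inequality control the whole interval $[0,T]$, and one explicit supermartingale handles the invasion.

The proof also gives the exact constant $b$, which [8] obtains only for the limiting differential equation. It covers the whole range $\log K\ll T\ll\sqrt K$ and does not need $\Delta$ to be small. Section 6, which is not needed for the main theorem, shows that the limit $\sqrt K$ is optimal.

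Several ingredients are classical. Haldane [7] studied deterministic selection through the ratio of the two allele frequencies. Our weighting is a form of Fisher's reproductive value. Controlling a chain by its drift and Doob's inequality is standard [5], and Smadi [9] applies this method to allele proportions in haploid sweeps.

## 2. The weighted ratio

Let $\kappa=\Delta/(f+\Delta)<1/2$, so that $\gamma=\kappa f$. When $B>0$, define
$$U=B-2\kappa X,\qquad R=\frac AU,\qquad s=\frac YB,\qquad h=\frac BU.$$
Thus $U$ counts the $a$ alleles, giving weight $1-\kappa$ to those in homozygotes, and $s$ is the fraction of $a$ alleles carried by heterozygotes. Since $2X=(1-s)B$ and $R=hp/q$,
$$h=\frac1{1-\kappa(1-s)}\in[1,2],\qquad p=\frac R{h+R},\qquad q=\frac h{h+R},\qquad n_{aA}=2nqs.\tag{2}$$

Let $L$ be the generator. The table of rates gives
$$2LX=fqB-2(d+\Delta)X,\qquad LY=fpB-dY,$$
$$LA=(f-d)A,\qquad LB=(f-d)B-2\Delta X.$$
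The weight $\kappa$ is chosen to remove the extra term in $X$:
$$LU=(f-d)U+2\big(\kappa(f+\Delta)-\Delta\big)X-\gamma qB=(f-d)U-\gamma qB.$$

Each of $R,p,s,n$ was defined as a quotient $F=P/Q$. Let
$$\dot F=(LP-F\,LQ)/Q$$
be the drift predicted by the quotient rule. It is a function of the state. The formulas above give
$$\boxed{\dot R=\gamma hqR=\gamma h^2p}\tag{3}$$
and
$$\dot p=\Delta pq(1-s),\qquad \dot s=f(p-s)+\Delta s(1-s),\qquad \dot n=n\big(c(\bar n_A-n)-\Delta q(1-s)\big).\tag{4}$$
In particular,
$$cn(\bar n_a-n)\le\dot n\le cn(\bar n_A-n),\qquad \dot p-\dot s\le-\big(f-\Delta(1-s)\big)(p-s).\tag{5}$$

Identity (3) explains the theorem. Once the allele $a$ is rare, $p,s,h$ are close to $1$. Then $R$ grows at the constant speed $\gamma$, and $1/n_{aA}\approx R/(2\bar n_A)$.

The death rate $d$ does not appear in (3), so we will need to know $n$ only up to $o(1)$. In [8] it must be known to precision $n_{aA}^2$. Its fluctuations have size $K^{-1/2}$, which is why that proof stops at $n_{aA}\approx K^{-1/4}$.

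## 3. The noise is negligible up to time $T$

Let $\mathcal D$ be the finite set of states with
$$\bar n_a/2\le n\le2\bar n_A,\qquad B>0,\qquad R\le5\gamma T.$$
Let $\zeta$ be the minimum of $T$ and the exit time from $\mathcal D$. By (2), on $\mathcal D$ we have
$$U\asymp B\asymp \frac K{1+R}\gtrsim \frac KT\to\infty.$$
So all our quotients are still defined one jump away from $\mathcal D$.

For a function $F$ of the state, let $\nabla F$ be its increment in a transition. Let $\langle\cdot\rangle$ denote the sum over the six transitions, weighted by their rates. Then $LF=\langle\nabla F\rangle$, and we put $\Gamma F=\langle(\nabla F)^2\rangle$. By Dynkin's formula, $M_t=F_t-F_0-\int_0^tLF\,du$, stopped at $\zeta$, is a martingale. Doob's inequality gives
$$\mathbb E\sup_{t\le\zeta}M_t^2\le4\,\mathbb E\int_0^\zeta\Gamma F\,du.\tag{6}$$

**Lemma 3.** *On $\mathcal D$,*
$$|\nabla R|\lesssim\frac{(1+R)^2}K,\qquad |LR-\dot R|\lesssim\frac{R(1+R)}K,\qquad \Gamma R\lesssim\frac{R(1+R)^2}K.\tag{7}$$
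*Moreover, $|LF-\dot F|+\Gamma F\lesssim T/K$ for each $F\in\{n,p,s,R/T\}$.*

*Proof.* We have $Ln=\dot n$ and $\Gamma n\lesssim1/K$. Now let $F=P/Q$ be one of $A/(2N)$, $Y/B$, $A/U$. Then $|\nabla P|,|\nabla Q|\le2$, $Q\ge4$, and
$$(Q+\nabla Q)\nabla F=\nabla P-F\nabla Q.$$
It follows that
$$|\nabla F|\le\frac{2(|\nabla P|+F|\nabla Q|)}Q\le\frac{4(1+F)}Q,\qquad |LF-\dot F|=\frac{|\langle\nabla F\,\nabla Q\rangle|}{Q}\le\frac{2\langle|\nabla F|\rangle}Q.\tag{8}$$
On $\mathcal D$ the total jump rate is $O(N)$. The jumps that change $A$ have total rate $O(A)$, and those that change $Y$, $B$ or $U$ have total rate $O(B)$. The first inequality in (8) therefore gives
$$\langle|\nabla p|\rangle\lesssim 1,\qquad \langle|\nabla s|\rangle\lesssim1,\qquad \langle|\nabla R|\rangle\lesssim R.$$
All the claims now follow from (8), the bound $\Gamma F\le\max|\nabla F|\cdot\langle|\nabla F|\rangle$, and $1/Q\lesssim(1+R)/K\lesssim T/K$. ∎

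For these four functions $F$, put $e^F_t=F_t-F_0-\int_0^t\dot F\,du$. Lemma 3 and (6) give
$$\mathbb E\sup_{t\le\zeta}|e_t^F|\lesssim \frac{T^2}K+\frac T{\sqrt K}\to0.$$
Choose $\ell=\ell_K\to\infty$ so slowly that $\ell^2T/\sqrt K\to0$ and $\ell^3=o(\log K)$. By Markov's inequality, whp
$$\sup_{t\le\zeta}|e^F_t|\le\ell^{-2}\qquad\text{for all }F\in\{n,p,s,R/T\}.\tag{9}$$

The next lemma is deterministic. It shows that a restoring drift does not amplify such errors, however long the time interval.

**Lemma 4.** *Suppose that $g_t=g_u+\int_u^t\beta_v\,dv+e_t$ on an interval starting at $u$, with $\beta$ bounded and $|e_t|\le r$. Suppose that, for some $\nu\ge0$, we have $\beta_t\le-\nu g_t$ whenever $g_t>0$. Then*
$$g_t\le g_u^+\exp(-\nu(t-u))+2r.$$

*Proof.* The function $w=g-e-r$ is absolutely continuous, and $w\le g\le w+2r$. Almost everywhere on $\{w>0\}$ we have $w'=\beta\le-\nu w$. Hence $\exp(\nu t)\,w_t^+$ is nonincreasing. ∎

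Assume (9). By (5), Lemma 4 applies with $\nu=0$ to each of $n-\bar n_A$, $\bar n_a-n$ and $p-s$. Note that $p_0<s_0$. Also $0\le\dot R\le4\gamma$ by (3). Thus, on the closed interval $[0,\zeta]$,
$$\bar n_a-o(1)\le n\le\bar n_A+o(1),\qquad s\ge p-4\ell^{-2},\qquad R\le4\gamma T+o(T).\tag{10}$$
In particular, the state at time $\zeta$ lies in $\mathcal D$. **So on the event (9), $\zeta=T$ and the chain stays in $\mathcal D$ throughout $[0,T]$.**

## 4. The invasion

**Lemma 5.** *On $\mathcal D$ we have $LR\ge\frac\gamma2\frac R{1+R}$. There are constants $m,\lambda>0$ such that*
$$V=\frac1{m+KR}$$
*satisfies $LV\le0$ on $\mathcal D$, and $LV\le-\lambda V$ on $\mathcal D\cap\{0<R\le1\}$.*

*Proof.* By (2) and (3), $\dot R\ge\gamma R/(1+R)$. The first claim follows from (7), because $(1+R)^2=o(K)$. Next,
$$(1+R)^3V\le\frac{4+4R^3}{m+KR}\le\frac4m+\frac{4R^2}K=\frac4m+o(1).$$
So by (7) we can fix $m$ so large that, on $\mathcal D$,
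$$KV|\nabla R|\le\frac12,\qquad 2KV\,\Gamma R\le\frac\gamma4\,\frac R{1+R}.$$
Now $V+\nabla V=V/(1+KV\nabla R)$, and $1/(1+z)\le1-z+2z^2$ for $|z|\le1/2$. Hence
$$LV\le-KV^2\big(LR-2KV\,\Gamma R\big)\le-\frac{\gamma}{4(1+R)}\,\frac{KR}{m+KR}\,V.$$
Finally, if $R>0$ then $KR\ge K/(2N)\ge1/(4\bar n_A)$, which gives the last claim. ∎

Let $r_0=\delta/(4\bar n_A)<1$. On $\mathcal D$, the inequality $A\ge\delta K$ implies $R\ge r_0$. Define
$$\sigma_0=\inf\{t:R_t\ge r_0\},\qquad\sigma_1=\inf\{t:R_t\ge\ell^2\},\qquad t_0=\frac2\lambda\log K.$$
By Lemma 5, $V_{t\wedge\zeta}$ is a bounded positive supermartingale. We draw four conclusions, using that $\zeta=T\gg\log K$ whp.

**(I) The mutant persists with probability bounded below.** Since $V=1/m$ when $A=0$, optional stopping gives
$$\mathbb P(\tau_0^{mut}\le\zeta)\le mV_0\le\frac m{m+1/(4\bar n_A)}<1.$$

**(II) Whp, $\sigma_0\wedge\tau_0^{mut}\le t_0$.** The process $\exp(\lambda t)V_t$, stopped at $\sigma_0\wedge\tau_0^{mut}\wedge\zeta$, is a supermartingale. Before that time, $V\ge1/(m+K)$. Therefore
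$$\mathbb P(\sigma_0\wedge\tau_0^{mut}\wedge\zeta>t_0)\le(1+K/m)\exp(-\lambda t_0)\to0.$$

**(III) Whp, $R\ge r_0/\ell$ on $[\sigma_0,T]$ and $R\ge\ell$ on $[\sigma_1,T]$.** These intervals may be empty. Let $r\in\{r_0,\ell^2\}$. By optional stopping for $V$, the probability that $R$ reaches $[r,\infty)$ and then falls below $r/\ell$ by time $\zeta$ is at most
$$\frac{m+Kr/\ell}{m+Kr}\to0.$$

**(IV) Whp, $\sigma_0\le t_0$ implies $\sigma_1\le t_0+\log K$.** Let $\vartheta$ be the first time $t\ge\sigma_0$ at which $R_t\notin[r_0/\ell,\ell^2)$. Between $\sigma_0\wedge\zeta$ and $\vartheta\wedge\zeta$ we have $LR\gtrsim1/\ell$ by Lemma 5. Also $R_{\vartheta\wedge\zeta}\le\ell^2+1$ by (7). Dynkin's formula gives
$$\mathbb E[\vartheta\wedge\zeta-\sigma_0\wedge\zeta]\lesssim\ell^3=o(\log K).$$
The claim follows from Markov's inequality, since (III) excludes an exit at the lower end.

## 5. Proofs of the main results

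*Proof of Theorem 1.* Let $G$ be the event that (9) and the conclusions of (II), (III) and (IV) all hold. Then $\mathbb P(G)\to1$. We argue deterministically on $G$.

If $\sigma_0>t_0$, then $A<\delta K$ on $[0,t_0]$, and $\tau_0^{mut}\le t_0$ by (II). So $S$ fails.

Suppose instead that $\sigma_0\le t_0$, and put $t_1=t_0+2\log K=o(T)$. We show that $S$, (a) and (b) all hold.

*The ratio.* On $[\sigma_1,T]$, (III) and (2) give $q\le2/\ell$. By (10) and (2), each of $p,s,h$ is then $1+o(1)$, so $\dot R=\gamma+o(1)$ by (3). Before $\sigma_1$, which is $o(T)$ by (IV), the drift $\dot R$ is bounded. Thus (9) gives
$$R_t=\gamma t+o(T)\qquad\text{on }[0,T].\tag{11}$$

*The population size.* Let $g=\bar n_A-n-2\Delta/(c\ell)$. On $[\sigma_1,T]$, (4) gives $-\dot n\le-cng$. So Lemma 4 applies to $g$ with $\nu=c\bar n_a/2$ and $r=2\ell^{-2}$. Since $t_1-\sigma_1\ge\log K$, this and (10) give
$$n_t=\bar n_A+o(1)\qquad\text{on }[t_1,T].\tag{12}$$

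*Survival and (a).* At time $t_1$ we have
$$A/K=2np=2\bar n_A+o(1)>\delta,\qquad n_{aA}\le2nq=o(1).$$
The set $\{A=0\}$ is absorbing, so $S$ holds. Moreover,
$$\sigma_0\le\tau_\delta^{mut}\le\tau_\varepsilon^{hit}\le t_1.$$
This is (a), with $C=2+2/\lambda$.

*Proof of (b).* On $[t_1,T]$, equations (2), (11) and (12) give
$$\frac1{n_{aA}}=\frac{h+R}{2nhs}=bt+o(T).$$
On $[\sigma_0,t_1]$ we have $p\gtrsim1/\ell$ by (III), so $s\ge p/2$ by (10). Hence, by (2) and (11),
$$\frac1{n_{aA}}\le\frac1{npq}=\frac1n\Big(\frac1p+\frac1q\Big)\lesssim\ell+R=o(T).$$
Since $bt=o(T)$ on this interval too, (b) follows.

*The conditioning.* In the first case $S$ fails and $\tau_0^{mut}\le\zeta$. In the second case $S$ holds, and $\tau_0^{mut}>\zeta$ by (III). Therefore
$$\mathbb P(S)=\mathbb P(\tau_0^{mut}>\zeta)+o(1).\tag{13}$$
By (I), this is bounded away from zero. So $\mathbb P(G\mid S)\to1$. ∎

*Proof of Corollary 2.* (i) Take $T=2/(b\eta)$. By (a), $\tau_\delta^{mut}\le\tau_\varepsilon^{hit}=o(T)$. By (b), the first time after $\tau_\delta^{mut}$ at which $1/n_{aA}\ge1/\eta=bT/2$ is $T/2+o(T)$.

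(ii) Choose $T$ with $1/(K\mu_K)\ll T\ll\sqrt K$. Before $\zeta$, marks arrive at rate $\mu_KfN\asymp K\mu_K$. Hence
$$\mathbb P(\tau_1\le t_1\wedge\zeta)\lesssim K\mu_Kt_1\to0,\qquad\mathbb E[\tau_1\wedge\zeta]\lesssim\frac1{K\mu_K}=o(T).$$
So $t_1<\tau_1<T$ whp. This remains true given $S$, because $\liminf\mathbb P(S)>0$. Given $S$, whp $\tau_\varepsilon^{hit}\le t_1$ by (a), and $\tau_0^{hit}>T$ by (b). ∎

## 6. Two complements

Neither statement below is used above. The first shows that the time scale $\sqrt K$ is optimal. The second recovers the known invasion probability ([4]; [8, Theorem 3.2]).

**Proposition 6.** *Let $\tau_a=\inf\{t:B_t=0\}$ be the extinction time of the allele $a$. For every sequence $\omega=\omega_K\to\infty$, given $S$, whp*
$$\sqrt K/\omega\le\tau_a\le\omega\sqrt K.$$

*Proof.* We may assume $\omega\le\log K$. Theorem 1 with $T=\sqrt K/\omega$ gives the lower bound.

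For the upper bound, put $W=U/A$. By (11) and (12), on $G\cap S$ we have $W_T\lesssim\omega/\sqrt K$ and $n_T=\bar n_A+o(1)$. Restart the chain from such a state, and let $\zeta'$ be its exit time from
$$\{\bar n_a/2\le n\le2\bar n_A,\ \ 0<W\le1/2\}.$$
On this set, $A\asymp K$, $B\asymp KW$ and $W\gtrsim1/K$. Hence $-\dot W=\gamma qB/A\asymp W^2$. The bounds (8), applied to $U/A$, give
$$|LW-\dot W|\lesssim W/K\le K^{-1/2}(W^2+1/K).$$
Births of heterozygotes occur at rate $fpB\asymp KW$, and each increases $W$ by $(1-W)/(A+1)\asymp1/K$. So each increases $\sqrt W$ by an amount of order $1/(K\sqrt W)$, and $\Gamma\sqrt W\gtrsim1/K$.

The identity $LW=2\sqrt W\,L\sqrt W+\Gamma\sqrt W$ now gives
$$-L\sqrt W\gtrsim W^{3/2}+\frac1{K\sqrt W}\ge K^{-3/4}.$$
By Dynkin's formula, $\mathbb E\zeta'\lesssim\sqrt{\omega K}$ and $\mathbb P(W_{\zeta'}>1/2)\to0$. In particular, whp $\zeta'\le\omega\sqrt K/2=o(K)$.

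Since $\Gamma n\lesssim1/K$, (6) shows that the martingale part of $n$ is whp $o(1)$ up to time $\zeta'$. Then (5) and Lemma 4 exclude an exit through the bounds on $n$. So $W_{\zeta'}=0$ whp, and $\tau_a\le T+\omega\sqrt K/2\le\omega\sqrt K$. ∎

**Proposition 7.** $\mathbb P(S)\to\Delta/f$.

*Proof.* Fix an integer $j\ge2$. Run the chain until $A$ leaves $\{1,\dots,j-1\}$, or until $\zeta$ if that is earlier. During this period $X/N=1-O(1/K)$, so $\dot n=cn(\bar n_a-n)+O(1/K)$. Apply Lemma 4 to $\pm(n-\bar n_a)$, adding the accumulated error $O(T/K)$ to that in (9). This gives $n=\bar n_a+o(1)$ whp.

Births of type $AA$ occur at rate $O(1/K)$, so whp there are none in this period. Thus $A=Y$ jumps up by one at rate $(f+o(1))A$ and down by one at rate $(f-\Delta+o(1))A$. Its exit time from $\{1,\dots,j-1\}$ is therefore tight. By the gambler's ruin formula, the probability of exit at $j$ tends to
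$$\frac{\Delta/f}{1-(1-\Delta/f)^j}.$$
After an exit at $j$ we have $KR\ge j/(4\bar n_A)$. As in (I), the probability that $A$ then dies out by time $\zeta$ is at most $4m\bar n_A/j$. Use (13), let $K\to\infty$, and then let $j\to\infty$. ∎

## References

1. M. Baar, A. Bovier, N. Champagnat, *From stochastic, individual-based models to the canonical equation of adaptive dynamics in one step*, Ann. Appl. Probab. 27 (2017).
2. A. Bovier, L. Coquille, R. Neukirch, *The recovery of a recessive allele in a Mendelian diploid model*, J. Math. Biol. 77 (2018); arXiv:1703.02459.
3. A. Bovier, A. Kraut, *Stochastic individual-based models*, lecture notes (2026); arXiv:2607.11520.
4. P. Collet, S. Méléard, J. A. J. Metz, *A rigorous model study of the adaptive dynamics of Mendelian diploids*, J. Math. Biol. 67 (2013).
5. R. W. R. Darling, J. R. Norris, *Differential equation approximations for Markov chains*, Probab. Surv. 5 (2008); arXiv:0710.3269.
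6. G. Ewing, J. Hermisson, P. Pfaffelhuber, J. Rudolf, *Selective sweeps for recessive alleles and for other modes of dominance*, J. Math. Biol. 63 (2011); arXiv:1005.5536.
7. J. B. S. Haldane, *A mathematical theory of natural and artificial selection, Part I*, Trans. Cambridge Philos. Soc. 23 (1924).
8. R. Neukirch, A. Bovier, *Survival of a recessive allele in a Mendelian diploid model*, J. Math. Biol. 75 (2017); arXiv:1505.02109.
9. C. Smadi, *An eco-evolutionary approach of adaptation and recombination in a large population of varying size*, Stochastic Process. Appl. 125 (2015); arXiv:1402.4104.
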